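# Point–line configurations of polynomial size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A geometric $(n_k)$ configuration consists of $n$ points and $n$ straight lines in the real plane, with exactly $k$ of the lines through each point and exactly $k$ of the points on each line. The known general constructions have size exponential in $k$, and the known bounds on the threshold beyond which every $n$ occurs grow factorially. We prove that for every $k\ge5$ and every $n\ge 200k^4$ there is a connected geometric $(n_k)$ configuration with rational coordinates. By the Szemerédi–Trotter theorem, the exponent cannot be lowered below $3$. We also obtain a polynomial threshold for unbalanced configurations, and we show that for pseudolines the threshold has order exactly $k^3$.

## 1. Introduction

A *geometric $(p_r,n_k)$ configuration* consists of $p$ distinct points and $n$ distinct lines in the real plane, such that each point lies on exactly $r$ of the lines and each line contains exactly $k$ of the points. Necessarily $pr=nk$. When $r=k$ it is called an *$(n_k)$ configuration*. A configuration is *connected* if its incidence graph is connected, and *rational* if its points have rational coordinates. A *topological* configuration is defined in the same way, with an arrangement of pseudolines in the real projective plane in place of the lines.

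The central problem of the subject [9] is to determine, for each $k$, the values of $n$ for which an $(n_k)$ configuration exists. Let $\nu_k$ be the least $n$ for which a geometric one exists. Let $N_k$ be the least integer such that one exists for every $n\ge N_k$.

### Previous results

For $k=3$ the answer is $n\ge9$. The case $k=4$ has a large literature, including the recent $(21_4)$ configuration of Berman, Gévay and Pisanski [5]. There the answer is $n\ge18$, $n\ne19$. The last open case, $n=23$, was settled by Lu and independently by Strinz; see [10]. Topological $(n_4)$ configurations exist for all $n\ge17$ [6].

Much less is known for general $k$.

* Flowers [8] proved that for fixed $r$ and $k$, all sufficiently large parameters with $pr=nk$ occur. His threshold is roughly $k^{2r}$, as reported in [4].
* Berman, Gévay and Pisanski [3] proved that $N_k\le (k^2-1)\max(N_{k-1},k^2-2)$, and gave refinements which still grow factorially. In [4] they proved $N_5\le166$ and $N_6\le585$.
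* To our knowledge, no subexponential upper bound was known even for $\nu_k$. The standard examples are the projected grid with $k^k$ points, the Cayley–Danzer configurations with $\binom{2k-1}{k}$ points, and the rotationally symmetric families of Berman and Faudree [2]. All have at least exponential size.
* The Szemerédi–Trotter theorem [12] gives $\nu_k=\Omega(k^3)$.

### New results

We show that both $\nu_k$ and $N_k$ grow polynomially.

**Theorem 1.**

(a) *For every $k\ge2$ there is a rational geometric $(n_k)$ configuration with $n=(7k^2-k)^2$.*

(b) *For every $k\ge5$ and every $n\ge200k^4$ there is a connected rational geometric $(n_k)$ configuration.*

Together with the lower bound recalled in Section 6, this gives
$$\frac{(k-1)^3}{32}\le \nu_k\le N_k\le 200k^4\qquad(k\ge5).$$

**Theorem 2.** *Let $r,k\ge2$. If the integers $p,n$ satisfy $pr=nk\ge1000(rk)^3$, then there is a rational geometric $(p_r,n_k)$ configuration, not necessarily connected.*

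**Theorem 3.** *For every $k\ge3$ and every $n\ge5k^3$ there is a connected topological $(n_k)$ configuration. Consequently, the topological analogues of $\nu_k$ and $N_k$ are both $\Theta(k^3)$.*

We do not determine the exact exponent for straight lines. The constants are not optimized, and for very small $k$ the bounds of [3, 4] remain better.

### The idea

Take $k$ integer abscissae $x$ and $k$ integer slopes $a$. The lattice points $(x,y)$ and the lattice lines $y+b=ax$ form an infinite, exactly $k$-regular structure. Truncating it gives Elekes's example of many incidences [7], but destroys regularity near the two ends.

We close the structure up by using abscissae and slopes of both signs, with the slopes arranged in $k$ pairs. After a suitable truncation, a point in a given column lies on a line with the first slope of a pair if it is high, and on a line with the second slope if it is low. All missing incidences then form gaps in the *interior* of the column.

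We fill the gaps with lines running across $k$ layers of this kind. Joining $k$ copies of a structure by new lines is familiar from Grünbaum's incidence calculus [9, 3], where it raises degrees by one at the cost of a factor of about $k$. Here the gap of the $i$-th pair is shifted by $i$ from each layer to the next. Different pairs are therefore filled by different lines, and one set of $k$ layers repairs all $k$ pairs. The same layers also repair the dual defect.

## 2. The construction

Write $[\alpha,\beta]$ for the line $\{(\xi,\eta):\eta+\beta=\alpha\xi\}$. This incidence condition is symmetric in points and lines. Fix $k\ge2$ and put $J=\{0,\dots,k-1\}$.

A *double set of order $k$* is a set of $k$ positive and $k$ negative integers. The *index* of an element is the number of elements of the same sign and smaller absolute value. Each index in $J$ thus belongs to exactly one positive and one negative element. We use two double sets $X$ and $A$, and write $u(x)$ and $i(a)$ for the indices of $x\in X$ and $a\in A$. Put $\|X\|=\sum_{x\in X}|x|$.

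**Lemma 4.** *Let $H,W\ge0$ and $m^-<0<m^+$ be integers with $H<|m^\pm|\le2H+1-W$. Define the gap of the pair $m^\pm$ to be*
$$G=\{s\in\mathbb Z: m^-+H<s<m^+-H\}.$$

(a) *We have $0\in G$ and $|G|=|m^+|+|m^-|-(2H+1)$. Every $s\in G$ satisfies $|s|\le H-W$.*

(b) *Every integer $s$ with $|s|\le H+W$ satisfies exactly one of the conditions*
$$|s-m^-|\le H,\qquad s\in G,\qquad |s-m^+|\le H.$$

*Proof.* Part (a) is immediate from the bounds on $m^\pm$. The conditions in (b) partition the integers in $[m^--H,m^++H]$. This interval contains $[-2H,2H]$, and the hypothesis implies $W\le H$. ∎

**Proposition 5.** *Let $X,A$ be double sets of order $k$, and let $W=(k-1)^2$. Suppose that an integer $H$ satisfies*
$$H<|ax|\le 2H+1-W\qquad\text{for all }a\in A,\ x\in X.\tag{1}$$
*Then there is a rational geometric $(n_k)$ configuration $\mathcal C(X,A,H)$ with $n=\|X\|\,\|A\|$.*

*Proof.* For $x\in X$ and $i\in J$, let $G(x,i)$ be the gap of the two products $ax$ with $i(a)=i$. For $a\in A$ and $u\in J$, let $G^*(a,u)$ be the gap of the two products $ax$ with $u(x)=u$. Let $\theta=1/q$, where $q$ is an integer larger than $2\max\{|z|:z\in X\cup A\}$. In particular, $q>k$.

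The configuration consists of the following elements, where $x\in X$, $a\in A$, $i,j,u\in J$ and $y,b,s\in\mathbb Z$:
$$
\begin{array}{lll}
\text{main points} & P(x,y,j)=(x+j,\ y+jx+\theta j), & |y+j(u(x)-j)|\le H;\\[2pt]
\text{main lines} & L(a,b,j)=[a+j,\ b+ja-\theta j], & |b+j(i(a)-j)|\le H;\\[2pt]
\text{filler lines} & F(x,i,s)=[x+i+\theta,\ x(x+i+\theta)-s], & s\in G(x,i);\\[2pt]
\text{filler points} & Q(a,u,s)=(a+u-\theta,\ a(a+u-\theta)-s), & s\in G^*(a,u).
\end{array}
$$
We call $j$ the *layer* of a main element. We call $y+j(u(x)-j)$ and $b+j(i(a)-j)$ the *heights* of $P(x,y,j)$ and $L(a,b,j)$. The definition is symmetric under exchanging $X$ with $A$, $\theta$ with $-\theta$, and points with lines.

**The elements are distinct.** Main points have integer abscissae, and filler points do not. For a main point, the fractional part of the ordinate determines $j$, and then $x$ and $y$ are determined. For a filler point, it determines $a$ modulo $q$, hence $a$, and then $u$ and $s$ are determined. The same argument applies to lines.

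**The incidences.** For the four types of point–line pair, the quantity $\alpha\xi-\eta-\beta$ is as follows:
$$
\begin{array}{ll}
P(x,y,j),\ L(a,b,j'): & (j'-j)(x-a+\theta)+ax+jj'-y-b;\\[2pt]
P(x',y,j),\ F(x,i,s): & (x'-x)(x+i-j+\theta)+s+ij-y;\\[2pt]
Q(a,u,s),\ L(a',b,j): & (a'-a)(a+u-j-\theta)+s+uj-b;\\[2pt]
Q(a,u,s'),\ F(x,i,s): & \text{an element of } -\theta^2+\theta\mathbb Z+\mathbb Z.
\end{array}
$$
The differences $j'-j$, $x'-x$ and $a'-a$ have absolute value less than $q$. So each of the first three expressions is an integer only when the corresponding difference is zero. The last expression is never zero. The complete list of incidences is therefore
$$
\begin{gathered}
P(x,y,j)\in L(a,b,j)\quad\text{when } y+b=ax+j^2,\\
P(x,s+ij,j)\in F(x,i,s),\qquad Q(a,u,s)\in L(a,s+uj,j).
\end{gathered}\tag{2}
$$

**The degrees.** For $u,i,j\in J$ put $w=j(u+i-j)$. Since $-j^2\le w\le (u+i)^2/4$, we have $|w|\le W$. Say that $L(a,b,j)$ has index $i(a)$, and that $F(x,i,s)$ has index $i$.

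Let $P(x,y,j)$ be a main point of height $h$. Put $u=u(x)$, fix $i\in J$, and set $s=y-ij$. Then $s=h-w$, so $|s|\le H+W$. By (2), there are three candidates for a line of index $i$ through this point.

* For each of the two $a\in A$ with $i(a)=i$, there is the line $L(a,ax+j^2-y,j)$. Its height is $ax-s$, so it belongs to the configuration exactly when $|s-ax|\le H$.
* The line $F(x,i,s)$ belongs to the configuration exactly when $s\in G(x,i)$.

By Lemma 4(b), exactly one candidate belongs to the configuration. Every main point thus lies on exactly one line of each index, and so on exactly $k$ lines.

Next let $F(x,i,s)$ be a filler line. By (2), its only possible points are $P(x,s+ij,j)$ for $j\in J$. Such a point has height $s+w$, and $|s+w|\le H$ by Lemma 4(a). So all $k$ of these points belong to the configuration.

By symmetry, every main line contains exactly $k$ points, and every filler point lies on exactly $k$ lines.

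**The size.** There are $2k^2(2H+1)$ main points. By Lemma 4(a), the number of filler points is
$$\sum_{a\in A}\sum_{u\in J}|G^*(a,u)|=\|X\|\,\|A\|-2k^2(2H+1).$$
Hence there are $\|X\|\,\|A\|$ points, and by symmetry as many lines. ∎

**Proof of Theorem 1(a).** Take $X=A=\{\pm3k,\pm(3k+1),\dots,\pm(4k-1)\}$ and $H=9k^2-1$. Condition (1) holds because $(4k-1)^2+(k-1)^2\le18k^2-1$. Finally, $\|X\|=7k^2-k$. ∎

## 3. Connected configurations

For an integer $m=k\rho+d$ with $\rho\ge1$ and $0\le d<k$, define
$$B_k(m)=\{\rho,\rho+1,\dots,\rho+k\}\setminus\{\rho+k-d\}.$$
This set has $k$ elements, and their sum is $m+\binom k2$. It consists of two runs of consecutive integers, of lengths $k-d$ and $d$.

**Lemma 6.** *Let $k\ge5$ and let $S\ge8k^2$ be an integer. There are a double set $X$ of order $k$ with $\|X\|=S$ and an integer $R\ge3k+2$ such that every $x\in X$ satisfies $R\le|x|\le R+k+1$ and has $x-1\in X$ or $x+1\in X$.*

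*Proof.* Put $m=S-k(k-1)\ge7k^2+k$. The five integers $m_1$ with $|m_1-\lfloor m/2\rfloor|\le2$ are distinct modulo $k$. For at least one of them, neither $m_1$ nor $m_2=m-m_1$ is congruent to $\pm1$ modulo $k$. Set
$$X=B_k(m_1)\cup(-B_k(m_2)).$$
Then $\|X\|=S$, and no run has length one.

Since $|m_1-m_2|\le5\le k$, the numbers $\lfloor m_1/k\rfloor$ and $\lfloor m_2/k\rfloor$ differ by at most one. Let $R$ be the smaller. Then $R\le|x|\le R+k+1$ for all $x\in X$. Both $m_1$ and $m_2$ are at least $(m-5)/2\ge7k^2/2$, so $R\ge\lfloor7k/2\rfloor\ge3k+2$. ∎

**Proposition 7.** *Let $k\ge5$ and let $S,T\ge8k^2$ be integers. Then there is a connected configuration $\mathcal C(X,A,H)$ with $ST$ points.*

*Proof.* Apply Lemma 6 to $S$ and to $T$, obtaining $(X,R)$ and $(A,R')$. Put $H=RR'-1$. For all $a\in A$ and $x\in X$ we have $|ax|>H$ and
$$\frac{|ax|+W}{RR'}\le\frac{(4k+3)^2+(k-1)^2}{(3k+2)^2}<2.$$
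Thus (1) holds.

We need two further estimates. Note that $R,R'\ge17$, that $|a|\le R'+2+i(a)$, and that $|x|\le R+2+u(x)$. If $i(a)\le1$, then
$$|a|+k-1\le \tfrac32R'\le H/10.\tag{3}$$
If $i(a)=0$ or $u(x)=0$, then for every $w$ with $|w|\le W$ the number $ax+w$ has the sign of $ax$, and
$$0.8H\le\tfrac89RR'\le|ax+w|\le\left(\tfrac{19}{17}\cdot\tfrac{23}{17}+\tfrac19\right)RR'\le1.7H.\tag{4}$$

The main points with given $(x,j)$ form a *column*, of index $u(x)$. The main lines with given $(a,j)$ form a *pencil*, of index $i(a)$. The *core* of a column or pencil consists of its elements whose height has absolute value at most $0.9H$.

**Step 1: each core lies in one component of the incidence graph.** By symmetry, it suffices to connect two consecutive core points $p=P(x,y,j)$ and $p'=P(x,y+1,j)$.

Put $Y_i=ij+G(x,i)$, a nonempty interval of integers. The line of index $i$ through $P(x,y,j)$ is a filler line if $y\in Y_i$. It is a main line with $ax>0$ if $y$ lies above $Y_i$, and a main line with $ax<0$ if $y$ lies below $Y_i$. When $i$ increases by one, both products defining the gap increase in absolute value by at least $|x|>j$. Hence $Y_{i+1}$ extends $Y_i$ by at least one integer at each end.

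*Case 1: $y\in Y_1$ or $y+1\in Y_1$.* Then the lines of indices $2$ and $3$ through both points are filler lines. Choose $\varepsilon=\pm1$ with $j+\varepsilon\in J$, and write $\{i,i'\}=\{2,3\}$ with $i-i'=\varepsilon$. By (2), the line of index $i$ through $p$ and the line of index $i'$ through $p'$ both contain the configuration point
$$P(x,y+i\varepsilon,j+\varepsilon)=P(x,y+1+i'\varepsilon,j+\varepsilon).$$

*Case 2: $y\notin Y_1$ and $y+1\notin Y_1$.* Then both numbers lie on the same side of $Y_1$, and hence of $Y_0$. So the lines of indices $0$ and $1$ through both points are main lines, with the same two parameters $a_0,a_1\in A$, and these have equal sign. By Lemma 6, $|a_0-a_1|=1$.

Choose $\varepsilon=\pm1$ with $x+\varepsilon\in X$, and write $\{a,a'\}=\{a_0,a_1\}$ with $a-a'=\varepsilon$. The line with parameter $a$ through $p$ and the line with parameter $a'$ through $p'$ both contain
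$$P(x+\varepsilon,y+a\varepsilon,j)=P(x+\varepsilon,y+1+a'\varepsilon,j).$$
The height of this point differs from that of $p$ by at most $|a|+j$. By (3), the point belongs to the configuration.

**Step 2: each layer lies in one component.** By (2), a point of height $h$ in the column $(x,j)$ and a line of height $h'$ in the pencil $(a,j)$ are incident exactly when
$$h+h'=ax+w,\qquad w=j(u(x)+i(a)-j).$$

If $i(a)=0$ or $u(x)=0$, then by (4) the right side is a sum of two integers of absolute value at most $0.85H+\frac12\le0.9H$. The two cores are then joined by an incidence. So every column core is joined to both pencil cores of index $0$, and every pencil core is joined to both column cores of index $0$. By Step 1, all cores of the layer lie in one component.

Now take a main point of height $h$ with $0.9H<|h|\le H$. Choose $a$ of index $0$ such that $ax$ has the sign of $h$. By (4), $|ax+w-h|\le0.8H$, so the point lies on a core line. Symmetrically, every main line outside the cores contains a core point.

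**Step 3.** Filler elements exist, and each is incident with a main element in every layer. Hence the whole configuration is connected. ∎

## 4. Every sufficiently large $n$

We use Grünbaum's *deleted union* (see [9, §3.3] and [4]). We include a proof in order to keep track of rationality and connectedness.

**Lemma 8.** *Let $\mathcal C_1,\mathcal C_2$ be connected rational configurations of types $((n_1)_k)$ and $((n_2)_k)$. Suppose that the $k$ points on some line $F$ of $\mathcal C_1$ are equally spaced, and that the $k$ lines through some point $Q$ of $\mathcal C_2$ have slopes in arithmetic progression. Then there is a connected rational $((n_1+n_2-1)_k)$ configuration.*

*Proof.* The $k$ lines through $Q$ meet a rational vertical line missing $Q$ in $k$ equally spaced points. Apply a rational affine map to $\mathcal C_1$ that carries the points of $F$ to these points. Then delete $F$ and $Q$. Each point that lost $F$ gains one line, and each line that lost $Q$ gains one point.

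It remains to remove unwanted incidences and coincidences. Choose rational projective coordinates in which $F$ is the line at infinity and $Q$ is the origin. Apply $z\mapsto\lambda z+v$ to $\mathcal C_1$, and $z\mapsto z/(\lambda'+v'\cdot z)$ to $\mathcal C_2$, where $\lambda\lambda'\ne0$. The first map fixes every point of $F$, and the second fixes every line through $Q$. The $k$ intended incidences are therefore preserved. These maps can move

* a point of $\mathcal C_1$ off $F$ to any point off $F$;
* a line of $\mathcal C_2$ missing $Q$ to any line missing $Q$;
* a line $\ell\ne F$ of $\mathcal C_1$ to any line other than $F$ through $\ell\cap F$;
* a point $z\ne Q$ of $\mathcal C_2$ to any point other than $Q$ on the line $Qz$.

So no unwanted incidence or coincidence holds for all choices of the six parameters. Each is a polynomial condition, and there are finitely many, so some rational choice avoids them all. A final rational projective map puts every point in the affine plane.

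For connectedness, note that a connected $k$-regular bipartite graph has no cut vertex. Indeed, let $K$ be a component after a vertex is deleted. Counting the edges of $K$ from its two sides shows that the number of edges from $K$ to the deleted vertex is divisible by $k$. This number is positive, so it equals $k$, and $K$ is the only component. Thus $\mathcal C_1-F$ and $\mathcal C_2-Q$ are connected, and the new incidences join them. ∎

**Proof of Theorem 1(b).** Put $S=8k^2$. Choose $T'\in[S,2S-1]$ with $T'\equiv n+1\pmod S$. Then
$$n+1=ST+(S+1)T'$$
for an integer $T$. We have $T\ge S$, because $S^2+(S+1)(2S-1)\le200k^4$.

Proposition 7 gives connected configurations with $ST$ and $(S+1)T'$ points. By (2), the points on a filler line have abscissae $x+j$, and the lines through a filler point have slopes $a+j$, where $j$ runs over $J$. Lemma 8 therefore applies, and gives the required configuration. ∎

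## 5. Unbalanced configurations

We prove Theorem 2 by indexing the layers with pairs. By duality, assume $k\le r$.

Call a nonempty set $\Lambda\subseteq\{0,\dots,2k-1\}\times\{0,\dots,2r-1\}$ *admissible* if every second coordinate that occurs does so exactly $k$ times, and every first coordinate that occurs does so exactly $r$ times.

**Proposition 9.** *If $\Lambda$ is admissible, and $S\ge9k^2$ and $T\ge9r^2$ are integers, then there is a rational geometric $(p_r,n_k)$ configuration with $pr=nk=|\Lambda|ST$.*

*Proof.* Put $m=S-k(k-1)$ and $X=B_k(\lfloor m/2\rfloor)\cup(-B_k(\lceil m/2\rceil))$. Then $\|X\|=S$, and all $|x|$ lie in $[R,R+k]$ for an integer $R\ge4k$. In the same way, choose a double set $A$ of order $r$ with $\|A\|=T$ and all $|a|$ in $[R',R'+r]$, where $R'\ge4r$.

Put $H=RR'-1$ and $W=4kr$. Since $|ax|+W\le\frac{29}{16}RR'$, condition (1) holds with this $W$. Define the gaps $G(x,i)$ for $0\le i<r$ and $G^*(a,u)$ for $0\le u<k$ as before.

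Let $\theta,\theta'$ be indeterminates. For each $(j,l)\in\Lambda$, take the main elements
$$
\begin{array}{ll}
P(x,y,j,l)=(x+j,\ y+lx+\theta j+\theta' l), & |y+l(u(x)-j)|\le H;\\[2pt]
L(a,b,j,l)=[a+l,\ b+ja-\theta j-\theta' l], & |b+j(i(a)-l)|\le H.
\end{array}
$$
The quantities bounded by $H$ are again called heights. For each second coordinate $l$ and each first coordinate $j$ occurring in $\Lambda$, take respectively the fillers
$$
\begin{array}{ll}
F(x,i,s,l)=[i+\theta,\ x(i+\theta)-l(x+\theta')-s], & s\in G(x,i);\\[2pt]
Q(a,u,s,j)=(u-\theta',\ a(u-\theta')-j(a-\theta)-s), & s\in G^*(a,u).
\end{array}
$$
Comparing coefficients of $\theta$, $\theta'$ and $\theta\theta'$ shows that these elements are distinct, and that the only incidences are
$$
\begin{gathered}
P(x,y,j,l)\in L(a,b,j,l)\quad\text{when } y+b=ax+jl,\\
P(x,s+ij,j,l)\in F(x,i,s,l),\qquad Q(a,u,s,j)\in L(a,s+ul,j,l).
\end{gathered}
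$$
Both statements remain true for rational values of $\theta,\theta'$ outside the zero sets of finitely many nonzero polynomials. Fix such values.

Put $w=ul+ij-jl$, so that $|w|\le W$. For a main point of height $h$ and an index $i$, set $s=y-ij=h-w$. The two candidate main lines of index $i$ through the point have heights $ax-s$. The candidate filler line is present exactly when $s\in G(x,i)$. By Lemma 4(b), the point lies on exactly one line of each of the $r$ indices.

A filler line $F(x,i,s,l)$ has one candidate point for each of the $k$ values of $j$ with $(j,l)\in\Lambda$. These points have heights $s+w$, so all are present by Lemma 4(a). Symmetrically, each main line contains exactly $k$ points, and each filler point lies on exactly $r$ lines.

The number of points is
$$2k(2H+1)|\Lambda|+\frac{|\Lambda|}{r}\bigl(ST-2rk(2H+1)\bigr)=\frac{|\Lambda|ST}{r}.$$
This proves the proposition. ∎

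**Proof of Theorem 2.** Put $S=9k^2$, $T_0=9r^2$ and $M_0=4ST_0=324(kr)^2$. Every integer $M\ge M_0$ has the form $ST+(S+1)T'$ with $T,T'\ge T_0$. To see this, choose $T'\equiv M\pmod S$ in $[T_0,T_0+S-1]$, and use $S\le T_0$. The union of two configurations, after a generic rational translation of one of them, is again a configuration. So for every admissible $\Lambda$ and every $M\ge M_0$, the number $|\Lambda|M$ occurs as a number of incidences.

Write $g=\gcd(k,r)$, $k=gk'$, $r=gr'$ and $e=\operatorname{lcm}(k,r)$. The full $k\times r$ grid is admissible and has size $ge$. The set
$$\{(j,l):0\le j<(g+1)k',\ \ 0\le l<(g+1)r',\ \ \lfloor j/k'\rfloor\ne\lfloor l/r'\rfloor\}$$
is admissible and has size $(g+1)e$.

The number $pr=nk$ is divisible by $e$. Write it as $eM$; the hypothesis gives $M\ge3gM_0$. Choose $M_2\equiv M\pmod g$ in $[M_0,M_0+g-1]$. Then $M=gM_1+(g+1)M_2$ for an integer $M_1$, and $M_1\ge M_0$ because $(2g+1)M_0+g^2-1\le3gM_0$. The union of configurations with $geM_1$ and $(g+1)eM_2$ incidences has the required parameters. ∎

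## 6. Pseudolines

### The lower bound

This is Székely's proof [11] of the Szemerédi–Trotter bound. Take a topological $(n_k)$ configuration with $k\ge5$. Cut the projective plane along an additional pseudoline that avoids the points; a small perturbation of one of the given pseudolines will do.

Joining consecutive points along each pseudoline gives a plane drawing of a simple graph with $n$ vertices, $n(k-1)$ edges and at most $n^2/2$ crossings. The crossing lemma [1] states that a drawing of a simple graph with $n$ vertices and $E\ge4n$ edges has at least $E^3/(64n^2)$ crossings. Hence $n\ge(k-1)^3/32$. This applies in particular to geometric configurations.

### Proof of Theorem 3

Write $n=kM+t$ with $M$ odd and $0\le t<2k$. Then $M>4k^2$.

View the projective plane minus a point as the Möbius strip obtained from $\mathbb R^2$ by identifying $(z,\eta)$ with $(z+M/2,-\eta)$. The graph of a continuous function $f$ with $f(z+M/2)=-f(z)$ is a pseudoline. Let $\varphi$ be the function of this kind with $\varphi(z)=z$ for $|z|\le M/4$. We use two observations.

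1. If $b\not\equiv b'\pmod M$, then $\varphi(z-b)=\varphi(z-b')$ exactly when $2z\equiv b+b'+M/2\pmod M$. This has one solution modulo $M/2$.
2. For $a>0$, the graph of $\varphi(z-b)/a$ meets exactly once any such graph whose Lipschitz constant is less than $1/a$. Indeed, the difference of the two functions is strictly increasing on $[b-M/4,b+M/4]$ and takes opposite values at the endpoints.

**A configuration with $kM$ points.** Take the points $(z,\eta)$ with $z\in\mathbb Z/M\mathbb Z$ and $\eta\in\{1,\dots,k\}$, and the graphs of
$$f_{a,b}(z)=\varphi(z-b)/a,\qquad a\in\{1,\dots,k\},\quad b\in\mathbb Z/M\mathbb Z.$$
By the two observations, these graphs form a pseudoline arrangement. Since $a\eta<M/4$, the equation $f_{a,b}(z)=\eta$ holds exactly when $z\equiv b+a\eta$ or $z\equiv b+M/2-a\eta$ modulo $M$. Only the first value is an integer. So each pseudoline contains one point for each $\eta$, and each point lies on one pseudoline for each $a$.

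**Adding $t$ points and $t$ pseudolines.** We use a version of Martinetti's classical addition step (see [9]). For $0\le c<t$, let $I_c$ be the real interval $[ck,ck+k-1]$. These intervals are disjoint modulo $M$. Put $a_*=M/4-(k-1)/2$, so that $a_*>\max(k,M/8)$.

Choose $z_c$ so that $z_c+M/4$ is the midpoint of $I_c$. Let $g_c$ be the function $\varphi(z-z_c)/a_*$ with its values truncated to $[-1,1]$. It equals $1$ exactly on $I_c$ modulo $M$. Its graph therefore contains exactly $k$ configuration points, namely $(z,1)$ for $z\in I_c\cap\mathbb Z$. By observation 2, it meets every $f_{a,b}$ once. By observation 1 and the disjointness of the intervals, any two of the $g_c$ meet once. Add these $t$ pseudolines.

For each $c$, consider the $k$ pseudolines $f_{1,z-1}$ with $z\in I_c\cap\mathbb Z$. Their mutual crossings lie in the triangle whose vertices are the peak of the first curve, the peak of the last curve, and the crossing of these two curves, which has ordinate $a_*$. This triangle meets no other curve $f_{1,b}$. It lies above all configuration points, all the $g_c$, and all $f_{a,b}$ with $a\ge2$. The triangles for different $c$ are disjoint.

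In a slightly enlarged triangle, the $k$ curves form $k$ arcs that cross pairwise once. Redraw these arcs so that they all cross at a single point, and add that point to the configuration.

Finally, push each of these curves $f_{1,z-1}$ slightly off the point $(z,1)$. This local change preserves the pseudoline arrangement. Each affected old point and each affected old pseudoline has now gained one incidence and lost one. Each new element has $k$ incidences. We have obtained a topological $(n_k)$ configuration.

**Connectedness.** Only incidences with $a=\eta=1$ were removed. A pseudoline with $a=3$ joins $(z,2)$ to $(z+3,3)$, and one with $a=2$ joins the latter point to $(z+1,2)$. So all points with $\eta=2$ lie in one component. Every $f_{a,b}$ contains such a point, every point lies on some $f_{a,b}$, and every $g_c$ contains a point. The configuration is therefore connected. ∎

## 7. The remaining gap

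For straight lines, the growth of $\nu_k$ and $N_k$ lies between $k^3$ and $k^4$. Each layer in Section 2 can be taken to have $O(k^3)$ elements, and the extra factor $k$ is the number of layers. By Theorem 3, any lower bound of larger order than $k^3$ must use a property of straight lines that pseudolines lack.
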